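\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\dom}{\mathcal{D}}
\newcommand{\Ht}{\widetilde{H}}
\newcommand{\hf}{\tilde{\mathfrak{h}}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\Hf}{H_{\mathrm{f}}}
\newcommand{\Id}{\mathrm{d}}
\newcommand{\ad}{a^\dagger}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\ren}{\mathrm{ren}}
\newcommand{\SP}[2]{\langle #1|#2\rangle}
\newcommand{\jx}{\langle x\rangle}
\DeclareMathOperator{\Ran}{Ran}
\renewcommand{\Re}{\operatorname{Re}}
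\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Ground states in the renormalized Nelson model]{A Necessary and Sufficient Condition for Ground States in the Renormalized Nelson Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the ultraviolet renormalized Nelson operator has a ground state. The number of particles, their statistics and the coupling constants are arbitrary, and the bosons may be massless. In the non-Fock representation a ground state exists if and only if the particles do not escape to infinity along some minimizing sequence, or equivalently, if and only if the minimal energy responds linearly to some local potential. In the Fock representation infrared regularity is needed in addition. If it fails, then the Nelson operator has no eigenvalues at all. For one particle in a decaying potential we show that the usual binding condition is necessary when the positive part of the potential is $o(|x|^{-2})$, whereas a sufficiently strong repulsive inverse square tail produces ground states with zero binding energy.
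\end{abstract}

\maketitle

\section{Introduction and Main Results}

\subsection{General introduction}

\noindent
Nelson's model couples finitely many Schr\"odinger particles linearly to a scalar Bose field. Its ultraviolet cutoff can be removed by subtracting a divergent self-energy \cite{Nelson}. Two things can prevent the resulting Hamiltonian from having a ground state: the particles may leave every bounded region, or they may bind infinitely many soft bosons. Hiroshima and Matte \cite{HM} analyzed both effects for one particle at arbitrary coupling. They constructed ground states when the binding energy is strictly positive, and they excluded ground states in Fock space when the interaction is infrared singular.

In this article we replace positivity of the binding energy by a condition that is necessary as well as sufficient. We admit any number of particles, fermions included, and we extend the non-existence theorem from the bottom of the spectrum to all energies. The following data are fixed throughout:
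\begin{enumerate}
\item[$\bullet$] the number $N$ of particles, whose positions are $x=(x_1,\dots,x_N)\in\RR^{3N}$, and coupling constants $g_1,\dots,g_N\in\RR$. We put
\[
Q:=\sum_jg_j,\qquad \bar g:=\sum_j|g_j|,\qquad \rho_x(k):=\sum_jg_je^{-ik\cdot x_j},\quad k\in\RR^3.
\]
\item[$\bullet$] a potential $V=V_+-V_-$ on $\RR^{3N}$, where $V_+\ge0$ is locally integrable and $V_-\ge0$ is infinitesimally form bounded with respect to $-\Delta$. Kato decomposable potentials, and in particular Coulomb systems, are of this type.
\item[$\bullet$] a boson mass $\mu\ge0$ and an even measurable function $\eta:\RR^3\to[0,1]$. We put $\omega(k):=(k^2+\mu^2)^{1/2}$, $f:=\omega^{-1/2}\eta$, and $f_\Lambda:=1_{\{|k|\le\Lambda\}}f$. The model without any cutoff has $\eta=1$.
\item[$\bullet$] a group $\mathfrak S$ of permutations of the particles that leave $V$ and $(g_j)$ invariant, and a unitary representation $D$ of $\mathfrak S$ on $\CC^d$. With the bosonic Fock space $\sF$ over $L^2(\RR^3)$, our Hilbert space is
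\[
\sH:=\{\Psi\in L^2(\RR^{3N},\CC^d\otimes\sF):\ \Psi(\pi x)=D(\pi)\Psi(x),\ \pi\in\mathfrak S\}.
\]
This covers distinguishable particles, and bosons or fermions with spin.
\end{enumerate}
The renormalized Nelson operator $H$ is the strong resolvent limit, as $\Lambda\to\infty$, of
\begin{equation}\label{HLambda}
H_\Lambda:=-\tfrac12\Delta+V+\Id\Gamma(\omega)+\vp(f_\Lambda\rho_x)+E^\ren_\Lambda,\qquad
E_\Lambda^\ren:=\sum_jg_j^2\int\frac{f_\Lambda^2\,\Id k}{\omega+k^2/2}.
\end{equation}
Its non-Fock version $\Ht$, with quadratic form $\hf$, is obtained from a Gross transformation whose infrared cutoff is sent to zero; see Subsection~\ref{ssecren}. For one particle these are the operators of \cite{HM}. They have the same spectrum, and we denote its infimum by $E$.

\subsection{Description of Results}

\noindent
The statements use the following terminology.
\begin{enumerate}
\item[$\bullet$] $B_R$ is the ball of radius $R$ about $0$ in $\RR^{3N}$. The localization threshold is
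\[
\Sigma:=\lim_{R\to\infty}\inf\{\hf[\Psi]:\ \|\Psi\|=1,\ \Psi=0\text{ on }B_R\}\in[E,\infty],
\]
and $\Sigma>E$ is the \emph{binding condition}.
\item[$\bullet$] A \emph{minimizing sequence} for $H$ or $\Ht$ is a sequence of unit vectors $\Psi_n$ in the respective form domain whose energies tend to $E$. It \emph{escapes} if $\|1_{B_R}\Psi_n\|\to0$ for every $R$.
\item[$\bullet$] $\cC$ is the set of non-negative, continuous, compactly supported, $\mathfrak S$-invariant functions on $\RR^{3N}$. For $W\in\cC$ we put $E(W):=\inf\sigma(H-W)=\inf\sigma(\Ht-W)$.
\end{enumerate}

Ground states in non-Fock representations were constructed with an ultraviolet cutoff in \cite{Arai,Panati,Sasaki}; the article \cite{Panati} treats $N$ particles. The cutoff was removed at weak coupling in \cite{HHS} and at arbitrary coupling in \cite[Thm.~1.7]{HM}. Falconi, Hinrichs and Valent\'in Mart\'in \cite{FHV} recently obtained ground states without cutoffs in a representation defined by wave function renormalization. In the presence of an exterior potential all these works assume confinement or the binding condition, which goes back to \cite{GLL}.

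\begin{thm}[Existence Criterion in the Non-Fock Case]\label{thmcrit}
Let $P_E$ be the orthogonal projection onto $\ker(\Ht-E)$. Then
\begin{equation}\label{response}
\lim_{s\downarrow0}\frac{E-E(sW)}{s}=\|W^{1/2}P_E\|^2,\qquad W\in\cC,
\end{equation}
and the following are equivalent:
\begin{enumerate}
\item[\rm(i)] $E$ is an eigenvalue of $\Ht$.
\item[\rm(ii)] Some minimizing sequence for $\Ht$ does not escape.
\item[\rm(iii)] Some minimizing sequence for $H$ does not escape.
\item[\rm(iv)] There are $W\in\cC$ and $c>0$ with $E(sW)\le E-cs$ for all $s>0$.
\end{enumerate}
Moreover, $\Id\Gamma(1)^{1/2}P_E$ is bounded and $1_{B_R}P_E$ is compact for every $R$. If $\Sigma>E$, then {\rm(i)--(iv)} hold and $P_E$ has finite rank.
\end{thm}

\begin{proof}
See Subsection~\ref{sseccrit}.
\end{proof}

For Schr\"odinger operators, the link between threshold eigenvalues and a linear response of the energy is due to Simon \cite{Simon}. The difficulty in the present setting is that the field can lose compactness. In \cite{HM} the soft bosons are controlled through the exponential decay in $x$ that the binding condition provides. We control them by the $f$-sum rule, which requires no decay. Related infrared bounds are used for fiber Hamiltonians in \cite{HaHiSi}. Our bound applies directly to approximate eigenvectors, so that the positivity argument which ties \cite{HM} to one particle is not needed.

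In the Fock representation the relevant infrared condition is
\begin{equation}\label{IR}
Q^2\int_{\{|k|\le1\}}\frac{\eta(k)^2}{\omega(k)^3}\,\Id k<\infty,
\end{equation}
which is understood to hold if $Q=0$. Absence of \emph{ground states} when \eqref{IR} fails was shown in \cite{DG,Hirokawa,LMS,Panati} with an ultraviolet cutoff, in \cite[Thm.~1.5]{HM} without one, and in \cite{DamHinrichs} for renormalized fiber Hamiltonians. Results on other eigenvectors rest on information about their boson number \cite{AHH}, which Mourre theory supplies for confined systems with regular form factors \cite{GGM}. The next theorem needs no such information, no localization, and no regularity of $\eta$.

\begin{thm}[Absence of Eigenvalues in the IR Singular Case]\label{thmabs}
If \eqref{IR} fails, then $H$ has no eigenvalues.
\end{thm}

\begin{proof}
See Section~\ref{secabs}.
\end{proof}

Together, the two theorems give the following sharp form of \cite[Thms.~1.4 and 1.5]{HM}.

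\begin{thm}[Ground States of the Nelson Operator]\label{thmFock}
$E$ is an eigenvalue of $H$ if and only if \eqref{IR} holds and some minimizing sequence for $H$ does not escape.
\end{thm}

\begin{proof}
Under \eqref{IR} the operators $H$ and $\Ht$ are unitarily equivalent by Lemma~\ref{lemequiv}, and Theorem~\ref{thmcrit} applies. Otherwise Theorem~\ref{thmabs} applies.
\end{proof}

Our remaining results show how the criterion works when $\Sigma=E$. For Schr\"odinger operators, repulsive tails are known to produce threshold eigenvalues; see \cite{BFLS,HJL} and the references there. We first weaken the binding condition to an inequality of Hardy type. Put
\[
\gamma:=\lim_{R\to\infty}\inf\Big\{\frac{\hf[\Psi]-E\|\Psi\|^2}{\||x|^{-1}\Psi\|^2}:\ \Psi\ne0,\ \Psi=0\text{ on }B_R\Big\}.
\]
The binding condition implies $\gamma=\infty$.

\begin{thm}[Ground States at the Threshold]\label{thmHardy}
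Assume that $\gamma>1/2$. Then $E$ is an eigenvalue of $\Ht$ if and only if there is $W\in\cC$ with $E(sW)<E$ for all $s>0$. This equivalence can fail for $\gamma=1/2$.
\end{thm}

\begin{proof}
See Subsection~\ref{ssecthr}.
\end{proof}

For one particle we obtain conditions on $V$ alone. They show that the binding condition stops being necessary precisely at the decay rate $|x|^{-2}$.

\begin{thm}[One Particle in a Decaying Potential]\label{thmone}
Let $N=d=1$, and let $V$ be Kato decomposable with $V(x)\to0$ as $|x|\to\infty$. Then the following holds for every coupling constant.
\begin{enumerate}
\item[\rm(1)] If $-\frac12\Delta+V$ has a ground state, possibly at energy zero, then so does $\Ht$.
\item[\rm(2)] Let $V\ge0$, $\liminf_{|x|\to\infty}|x|^2V(x)>1/2$, and $0\ne W\in\cC$. Then there is $t_c\ge0$ such that $\Ht-tW$, $t\ge0$, satisfies the binding condition exactly for $t>t_c$, and has a ground state exactly for $t\ge t_c$.
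\item[\rm(3)] If $\limsup_{|x|\to\infty}|x|^2V(x)\le0$, then $\Ht$ has a ground state if and only if $\Sigma>E$.
\end{enumerate}
Under \eqref{IR} the same statements hold for $H$.
\end{thm}

\begin{proof}
See Section~\ref{secone}; the last sentence follows from Lemma~\ref{lemequiv}.
\end{proof}

These ground states are unique and strictly positive by \cite[Thm.~2.15]{HM}. Two concrete questions are not settled here. We do not decide whether the conditions of Theorem~\ref{thmcrit} hold at the threshold when $0<\lim|x|^2V(x)\le1/2$, and we do not verify them for particular atoms or molecules.

\subsection*{Organization of the Article}
\begin{enumerate}
\item[$\bullet$] Section~\ref{secdef} defines the operators and provides a pull-through formula. The form bounds needed there are derived in Appendix~\ref{app}.
\item[$\bullet$] Section~\ref{secex} proves Theorems~\ref{thmcrit} and~\ref{thmHardy}.
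\item[$\bullet$] Section~\ref{secabs} proves Theorem~\ref{thmabs}. It does not depend on Section~\ref{secex}.
\item[$\bullet$] Section~\ref{secone} treats one particle. Only there do we use positivity.
\end{enumerate}

\section{Definitions and Preliminary Results}\label{secdef}

\subsection{Fock Space Notation}

\noindent
We write $\Hf:=\Id\Gamma(\omega)$, $\cN:=\Id\Gamma(1)$, $\vp(h):=\ad(h)+a(h)$, and $\mathscr W(h):=e^{\ad(h)-a(h)}$. The pointwise annihilation operator is given by $(a(k)\Psi)^{(n)}=\sqrt{n+1}\,\Psi^{(n+1)}(k,\cdot)$. On the form domain of $\Hf$,
\begin{equation}\label{basic}
\int\omega(k)\|a(k)\Psi\|^2\Id k=\|\Hf^{1/2}\Psi\|^2,\qquad
\|a(h)\Psi\|\le\|\omega^{-1/2}h\|\|\Hf^{1/2}\Psi\|.
\end{equation}
The operator $\cN_\sigma:=\Id\Gamma(1_{\{|k|\le\sigma\}})$ counts soft bosons, and $\Pi_\sigma$ is the projection onto its kernel. Multiplication by $x\mapsto\rho_x(k)$ on $\sH$ is denoted by $\rho(k)$. We put $\mathfrak r:=\{h\in L^2(\RR^3):\overline{h(k)}=h(-k)\}$. Constants $C$ may change from line to line.

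\subsection{The Gross Transformation and Renormalization}\label{ssecren}

\noindent
Let $\sQ\subset\sH$ be the domain of the closed form
\[
\fq[\Psi]:=\tfrac12\|\nabla\Psi\|^2+\|V_+^{1/2}\Psi\|^2+\|\Hf^{1/2}\Psi\|^2+\|\Psi\|^2.
\]
We measure a form $\fa$ on $\sQ$ by the norm $\sup_{\Psi\ne0}|\fa[\Psi]|/\fq[\Psi]$. For $0\le K\le\Lambda\le\infty$ put
\[
\beta_{K,\Lambda}:=\frac{1_{\{K<|k|\le\Lambda\}}f}{\omega+k^2/2},\qquad
(G_{K,\Lambda}\Psi)(x):=\mathscr W(\beta_{K,\Lambda}\rho_x)\Psi(x)\quad\text{if }K>0.
\]
For finite $\Lambda$ and $\Psi\in\sQ$ we define
\begin{align}\nonumber
\hf_{K,\Lambda}[\Psi]&:=\tfrac12\|\nabla\Psi\|^2+\SP{\Psi}{(V+\Hf+\vp(f_K\rho_x)+E_K^\ren+U_{K,\Lambda})\Psi}\\
\label{form}
&\quad+\sum_j\Re\big\{2\SP{a(b_j)\Psi}{-i\nabla_j\Psi}+\|a(b_j)\Psi\|^2+\SP{\ad(b_j)\Psi}{a(b_j)\Psi}\big\}.
\end{align}
Here the first line is read in the form sense, $b_j:=g_je^{-ik\cdot x_j}k\beta_{K,\Lambda}$, the three components of $b_j$ are summed over, and
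\[
U_{K,\Lambda}(x):=\sum_{i\ne j}g_ig_j\int(\omega\beta_{K,\Lambda}^2-2f\beta_{K,\Lambda})e^{ik\cdot(x_i-x_j)}\Id k.
\]
The next proposition is the $N$-particle version of \cite[Thm.~2.6]{HM}; see also \cite{GW,MM,Nelson}. Appendix~\ref{app} contains a proof.

\begin{prop}\label{propren}
{\rm(1)} For $0<K\le\Lambda<\infty$, the form of $G_{K,\Lambda}H_\Lambda G_{K,\Lambda}^*$ is $\hf_{K,\Lambda}$.

{\rm(2)} The map $(K,\Lambda)\mapsto\hf_{K,\Lambda}$ extends norm continuously to $[0,1]\times[1,\infty]$. The forms also depend norm continuously on $\eta$ under pointwise convergence.

{\rm(3)} There is a constant $C$, independent of $(K,\Lambda)\in[0,1]\times[1,\infty]$ and of $\eta$, with
\[
C^{-1}\fq[\Psi]-C\|\Psi\|^2\le\hf_{K,\Lambda}[\Psi]\le C\fq[\Psi],\qquad\Psi\in\sQ,
\]
and with $\Hf\le C(H_\Lambda+C)$ for $1\le\Lambda<\infty$.
\end{prop}

Let $\Ht_{K,\Lambda}$ be the operator of $\hf_{K,\Lambda}$, and put $\Ht_K:=\Ht_{K,\infty}$, $\Ht:=\Ht_0$, $\hf:=\hf_{0,\infty}$. By (2) and (3), the resolvents at a large negative number are norm continuous in the parameters, even as maps from $\sH$ to $\sQ$. Since $G_{K,\Lambda}\to G_{K,\infty}$ strongly, the limit $H$ of \eqref{HLambda} exists and
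\begin{equation}\label{HHK}
\Ht_K=G_{K,\infty}HG_{K,\infty}^*,\qquad 0<K\le1.
\end{equation}
Letting $K\downarrow0$ we see that $\sigma(H)=\sigma(\Ht)$.

\begin{lem}\label{lemequiv}
Under \eqref{IR}, $H$ and $\Ht$ are unitarily equivalent.
\end{lem}

\begin{proof}
As $|\rho_x(k)-Q|\le\bar g|k||x|$, condition \eqref{IR} gives $\beta_{0,\infty}\rho_x\in L^2(\RR^3)$ for every $x$. Hence $G_{K,\infty}$ converges strongly to a unitary operator as $K\downarrow0$, and we can pass to the limit in \eqref{HHK}.
\end{proof}

Let $\theta$ be a real, bounded, $\mathfrak S$-invariant Lipschitz function of $x$. The Leibniz rule applied to \eqref{form} gives the localization formula
\begin{equation}\label{IMS}
\hf_{K,\Lambda}[\theta\Psi]=\Re\hf_{K,\Lambda}[\theta^2\Psi,\Psi]+\tfrac12\||\nabla\theta|\Psi\|^2,\qquad\Psi\in\sQ,
\end{equation}
which extends to $\Lambda=\infty$ by continuity.

\subsection{The Pull-Through Formula}

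\begin{lem}\label{lempull}
Let $K\in[0,1]$ and $\tilde a(k):=a(k)-\beta_{K,\infty}(k)\rho(k)$. Suppose that $\Psi\in\dom(\Ht_K)$ and $\Ht_K\Psi\in\sQ$. Then, for a.e.\ $k$, we have $\tilde a(k)\Psi\in\dom(\Ht_K)$ and
\begin{equation}\label{pull}
(\Ht_K+\omega(k))\tilde a(k)\Psi=\tilde a(k)\Ht_K\Psi-f(k)\rho(k)\Psi.
\end{equation}
\end{lem}

\begin{proof}
Let $h\in L^2(\RR^3)$ have compact support in $\{0<|k|<\Lambda\}$, with $\Lambda<\infty$. For $u,v\in\dom(H_\Lambda)=\dom(-\frac12\Delta+V)\cap\dom(\Hf)$,
\[
\SP{\ad(h)u}{H_\Lambda v}=\SP{H_\Lambda u}{a(h)v}+\SP{u}{a(\omega h)v}+\SP{u}{\SP{h}{f\rho_x}v}.
\]
Indeed, this follows from the canonical commutation relations on a core, and all terms are continuous in the graph norm. Conjugation by $G_{K',\Lambda}$, $K'>0$, replaces $H_\Lambda$ by $\Ht_{K',\Lambda}$ and $a(h)$ by $a(h)-\SP{h}{\beta_{K',\Lambda}\rho_x}$.

For $w\in\dom(\Ht_K)$ and large $c$ put $w':=(\Ht_{K',\Lambda}+c)^{-1}(\Ht_K+c)w$. Then $w'\to w$ in $\sQ$ and $\Ht_{K',\Lambda}w'\to\Ht_Kw$ in $\sH$, as $(K',\Lambda)\to(K,\infty)$. We insert $u'$ and $\Psi'$ into the conjugated identity, where $u\in\dom(\Ht_K)$, and obtain in the limit
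\[
\int\overline{h(k)}\Big\{\SP{u}{\tilde a(k)\Ht_K\Psi-f(k)\rho(k)\Psi}-\SP{(\Ht_K+\omega(k))u}{\tilde a(k)\Psi}\Big\}\Id k=0.
\]
Thus, outside a single null set, the curly bracket vanishes for all $u$ in a countable subset of $\dom(\Ht_K)$ that is dense in the graph norm. Self-adjointness of $\Ht_K$ gives the claim.
\end{proof}

\section{Existence of Ground States}\label{secex}

\noindent
We first show that suitable approximate ground states are locally compact, whatever their behavior for large $x$. We then use a small attractive potential to select approximate ground states that do not escape.

\subsection{Infrared Behavior and Local Compactness}

\noindent
For $\kappa\in[0,1]$, let $\Ht^\kappa$ and $\hf^\kappa$ be $\Ht$ and $\hf$ with $1_{\{|k|>\kappa\}}\eta$ in place of $\eta$.

\begin{prop}\label{propcpt}
Let $W\in\cC$ and $s_n,\kappa_n\in[0,1]$ with $\kappa_n\to0$. Put
\[
A_n:=\Ht^{\kappa_n}-s_nW-\inf\sigma(\Ht^{\kappa_n}-s_nW).
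\]
Let $\Psi_n\in\Ran1_{[0,\kappa_n^2]}(A_n)$ be unit vectors with $\Pi_{\kappa_n}\Psi_n=\Psi_n$. Then $\fq[\Psi_n]$ and $\|\cN^{1/2}\Psi_n\|$ are bounded, and $\{1_{B_r}\Psi_n\}_n$ is relatively compact in $\sH$ for every $r>0$.
\end{prop}

\begin{proof}
By Proposition~\ref{propren}(3), $\fq\le C(A_n+1)$ uniformly in $n$. In particular, $\fq[\Psi_n]\le C$ and $\fq[A_n\Psi_n]\le C\kappa_n^4$.

\emph{Step 1.} Put $R_n(k):=(A_n+\omega(k))^{-1}$. We have $a(k)\Psi_n=0$ for $|k|\le\kappa_n$. For a.e.\ $k$ with $|k|>\kappa_n$, Lemma~\ref{lempull} gives
\begin{equation}\label{yz}
a(k)\Psi_n=f(k)y_n(k)+z_n(k),
\end{equation}
where
\[
y_n(k):=\Big(\frac1{\omega(k)+k^2/2}-R_n(k)\Big)\rho(k)\Psi_n,\qquad z_n(k):=R_n(k)\tilde a(k)A_n\Psi_n.
\]
Since $\omega^{1/2}\beta_{0,\infty}\in L^2$, we have $\int\omega\|\tilde a(k)v\|^2\Id k\le C\fq[v]$ on $\sQ$. If $\kappa_n=0$, then $z_n=0$. Otherwise
\begin{equation}\label{zbound}
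\int_{\{|k|>\kappa_n\}}\|z_n(k)\|^2\Id k\le C\kappa_n^{-3}\fq[A_n\Psi_n]\le C\kappa_n.
\end{equation}

\emph{Step 2.} Let $\theta$ be the real or the imaginary part of $x\mapsto\rho_x(k)$. Then $|\theta|\le\bar g$ and $|\nabla\theta|\le\bar g|k|$, so \eqref{IMS} yields $\|A_n^{1/2}\theta\Psi_n\|^2\le\bar g^2(\kappa_n^2+k^2/2)$. We arrive at the sum rule bound
\[
\|A_n^{1/2}\rho(k)\Psi_n\|\le3\bar g|k|,\qquad|k|>\kappa_n.
\]
Now $\omega^{-1}-R_n=\omega^{-1}A_nR_n$ and $\|A_n^{1/2}R_n\|\le\frac12\omega^{-1/2}$. Furthermore, $\omega^{-1}$ and $(\omega+k^2/2)^{-1}$ differ by at most $\frac12$. Hence
\[
\|y_n(k)\|\le\tfrac12\bar g+\tfrac32\bar g|k|\,\omega(k)^{-3/2}\le2\bar g|k|^{-1/2},\qquad\kappa_n<|k|\le1.
\]
With $f^2\le|k|^{-1}$, \eqref{zbound}, and \eqref{basic}, this gives
\begin{equation}\label{tails}
\int_{\{|k|\le\sigma\}}\|a(k)\Psi_n\|^2\Id k\le C(\sigma+\kappa_n),\qquad
\int_{\{|k|\ge M\}}\|a(k)\Psi_n\|^2\Id k\le\frac CM,
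\end{equation}
for $0<\sigma\le1\le M$. The choice $\sigma=M=1$ bounds $\|\cN^{1/2}\Psi_n\|$.

\emph{Step 3.} Fix a radial $\chi\in C_0^\infty(\RR^{3N},[0,1])$ and a shell $\cS:=\{\sigma\le|k|\le M\}$. We claim that the maps $\cS\ni k\mapsto\chi y_n(k)$ are uniformly equicontinuous.

Let $L$ be so large that $\chi$ is supported in $B_{L/2}$. Choose a radial $\theta$ with $\theta=0$ on $B_{L/2}$, $\theta=1$ outside $B_L$, and $|\nabla\theta|\le2/L$. If $u=R_n(k)\chi v$, then $\SP{\theta^2u}{(A_n+\omega)u}=0$, so \eqref{IMS} gives $\omega\|\theta u\|^2\le2L^{-2}\|u\|^2$. Taking adjoints we find $\|\chi R_n(k)1_{B_L^c}\|\le\sqrt2L^{-1}\sigma^{-3/2}$ on $\cS$. Therefore
\[
\|\chi R_n(k)(\rho(k)-\rho(k'))\|\le\frac{\bar gL|k-k'|}{\sigma}+\frac{3\bar g}{L\sigma^{3/2}},\qquad k,k'\in\cS.
\]
Since $L$ is arbitrarily large, and since $R_n(k)$ and $\chi\rho(k)$ are Lipschitz continuous on $\cS$ uniformly in $n$, the claim follows.

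\emph{Step 4.} The rest of the argument is in the spirit of \cite{Gerard}. Let $\delta>0$. By \eqref{tails} we can choose $\cS$ with $\int_{\cS^c}\|a(k)\Psi_n\|^2\Id k\le\delta^2$ for large $n$. By Step~3 we can partition $\cS$ into finitely many measurable sets $\cS_i$, and pick $k_i\in\cS_i$, such that
\[
\sum_i\int_{\cS_i}f(k)^2\|\chi y_n(k)-\chi y_n(k_i)\|^2\Id k\le\delta^2\qquad\text{for all }n.
\]
Let $p$ be the orthogonal projection in $L^2(\RR^3)$ onto the span of the functions $f1_{\cS_i}$. The number $\|\Id\Gamma(1-p)^{1/2}\chi\Psi_n\|$ is the distance of $k\mapsto a(k)\chi\Psi_n$ from the subspace $\Ran p\otimes\sH$ of $L^2(\RR^3,\sH)$. By \eqref{yz} and \eqref{zbound} it is at most $3\delta$ for large $n$.

The projection $F:=\Gamma(p)1_{[0,m]}(\cN)$ has finite rank in $\sF$ and satisfies $1-F\le\Id\Gamma(1-p)+\cN/m$. Thus $\|(1-F)\chi\Psi_n\|\le4\delta$ for a suitable $m$ and all large $n$. The functions $F\chi\Psi_n$ take values in a finite-dimensional space, have a common compact support, and are bounded in $W^{1,2}$. By Rellich's theorem they form a relatively compact set. As $\delta$ was arbitrary, $\{\chi\Psi_n\}_n$ is totally bounded.
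\end{proof}

\subsection{The Existence Criterion}\label{sseccrit}

\begin{proof}[Proof of Theorem~\ref{thmcrit}]
Let $W\in\cC$. Since $s\mapsto E(sW)$ is concave, the limit $\ell$ in \eqref{response} exists and $E(sW)\le E-s\ell$ for all $s>0$. By the variational principle, every minimizing sequence for $H$ or $\Ht$ satisfies
\begin{equation}\label{var}
\limsup_{n\to\infty}\SP{\Psi_n}{W\Psi_n}\le\ell.
\end{equation}
In particular, $\|W^{1/2}P_E\|^2\le\ell$.

For the converse put $s_n:=1/n$. By Proposition~\ref{propren} there is $\kappa_n\in(0,1/n]$ such that
\[
|\inf\sigma(\Ht^{\kappa_n}-sW)-E(sW)|\le n^{-2},\qquad s\in\{0,s_n\}.
\]
The bosons with $|k|\le\kappa_n$ enter $\Ht^{\kappa_n}-s_nW$ only through their non-negative free energy. Hence $\Ran\Pi_{\kappa_n}$ reduces this operator, and the restriction has the same spectral infimum. Thus there are vectors $\Psi_n$ as in Proposition~\ref{propcpt}. They satisfy
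\[
E-n^{-2}\le\hf^{\kappa_n}[\Psi_n]\le E-s_n\ell+2n^{-2}+s_n\SP{\Psi_n}{W\Psi_n}.
\]
It follows that $\SP{\Psi_n}{W\Psi_n}\ge\ell-3/n$. Since $\hf^{\kappa_n}\to\hf$ in norm, it also follows that $(\Psi_n)$ is a minimizing sequence for $\Ht$. A subsequence converges weakly in $\sQ$ to some $\Phi$ with $\|\Phi\|\le1$. The non-negative form $\hf-E$ is weakly lower semicontinuous, so $\Phi=P_E\Phi$. By local compactness, $\SP{\Phi}{W\Phi}\ge\ell$. This proves \eqref{response}, and with it the equivalence of (i) and (iv).

By \eqref{var}, each of (ii) and (iii) implies (iv). If $\Phi$ is a normalized ground state of $\Ht$, then the constant sequence $\Phi$ verifies (ii), and $G_{1/n,\infty}^*\Phi$ verifies (iii) by \eqref{HHK}. The assertions on $\cN^{1/2}P_E$ and $1_{B_R}P_E$ are the case $s_n=\kappa_n=0$ of Proposition~\ref{propcpt}.

Finally, suppose that a minimizing sequence $(\Psi_n)$ for $\Ht$ escapes. Let $\chi_0^2+\chi_1^2=1$ be a smooth radial partition of unity, with $\chi_0$ compactly supported and $\chi_1=0$ on $B_R$. Then $\|\chi_1\Psi_n\|\to1$, and \eqref{IMS} gives $(\hf-E)[\chi_1\Psi_n]\to0$. Hence $\Sigma=E$. So if $\Sigma>E$, then no minimizing sequence for $\Ht$ escapes, and (ii) holds. In this case $P_E$ has finite rank, because an infinite orthonormal sequence of ground states would escape, by compactness of $1_{B_R}P_E$.
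\end{proof}

\subsection{Ground States at the Threshold}\label{ssecthr}

\begin{proof}[Proof of Theorem~\ref{thmHardy}]
Necessity follows from Theorem~\ref{thmcrit}(iv). For sufficiency we use an Agmon estimate with a power weight. Let $E(sW)<E$ for all $s>0$. The localization threshold of $\Ht-sW$ is $\Sigma\ge E$, so this operator has a normalized ground state $\Phi_s$.

Choose $\alpha>1$ and $c$ with $\alpha^2/2<c<\gamma$. Take $R$ so large that $W$ is supported in $B_R$ and $(\hf-E)[\Psi]\ge c\||x|^{-1}\Psi\|^2$ whenever $\Psi=0$ on $B_R$. Let $\theta$ be smooth and radial, with $\theta=0$ on $B_R$ and $\theta=1$ outside $B_{2R}$. For $L\ge2R$ put $w:=\theta\min\{|x|,L\}^\alpha$. By \eqref{IMS},
\[
c\||x|^{-1}w\Phi_s\|^2\le(\hf-sW-E(sW))[w\Phi_s]=\tfrac12\||\nabla w|\Phi_s\|^2\le C+\tfrac{\alpha^2}2\||x|^{-1}w\Phi_s\|^2,
\]
where $C$ does not depend on $s$ or $L$. Letting $L\to\infty$ we get $\sup_s\||x|^{\alpha-1}\Phi_s\|<\infty$. As $\hf[\Phi_s]\le E+s\|W\|_\infty$, the vectors $\Phi_{1/n}$ form a minimizing sequence that does not escape.

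For the last assertion take $N=d=1$, $g_1=0$, $u:=(1+|x|^2)^{-3/4}$, and $V:=\Delta u/(2u)$. The form of $-\frac12\Delta+V$ is $\frac12\int u^2|\nabla(v/u)|^2$, and $|x|^2V\to3/8$. Thus $E=0$, and Hardy's inequality gives $\gamma=3/8+1/8=1/2$. Cutting off $u$ at radius $R$ costs an energy $O(R^{-2})$, so $E(sW)<0$ for all $s>0$ and $0\ne W\in\cC$. A ground state of $-\frac12\Delta+V$ would be a multiple of $u$, which is not square-integrable.
\end{proof}

\section{Absence of Eigenvalues}\label{secabs}

\noindent
For an eigenvalue $\lambda>E$ the operator $H-\lambda+\omega(k)$ need not have a bounded inverse, so \eqref{pull} cannot be solved in the usual way. We instead test \eqref{pull} against the part of the eigenvector that contains no boson softer than $k$. The resulting bound involves only the two softest bosons of each configuration. For this reason no moment of $\cN$ is needed.

\begin{lem}\label{lemcount}
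Put $\Pi'_\sigma:=1_{\{0,1\}}(\cN_\sigma)$. Then $\int\|\Pi'_{|k|}a(k)\Psi\|^2\Id k\le2\|\Psi\|^2$ for all $\Psi\in\sQ$.
\end{lem}

\begin{proof}
By symmetry, the $n$-boson component contributes the integral of $\|\Psi^{(n)}(k_1,\dots,k_n)\|^2$ times the number of indices $j$ for which at most one $i\ne j$ has $|k_i|\le|k_j|$. There cannot be three such indices, since the one with the largest $|k_j|$ would violate the condition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmabs}]
If \eqref{IR} fails, then $\omega(k)=|k|$ and $Q\ne0$. By \eqref{HHK} it suffices to treat $\Ht_1$. Suppose that $\Ht_1\Psi=\lambda\Psi$ and $\|\Psi\|=1$.

Let $0<\sigma\le1$. The projection $\Pi_\sigma$ preserves $\sQ$ and commutes with every term of $\hf_{1,\Lambda}$ except the part $\vp(f_\sigma\rho_x)$ of $\vp(f_1\rho_x)$. Its commutator with that part is
\[
Y_\sigma:=[\vp(f_\sigma\rho_x),\Pi_\sigma]=\ad(f_\sigma\rho_x)\Pi_\sigma-\Pi_\sigma a(f_\sigma\rho_x).
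\]
We have $Y_\sigma=\Pi'_\sigma Y_\sigma$ and $\|Y_\sigma\|\le2\bar g\|f_\sigma\|\le2\sqrt{2\pi}\,\bar g\sigma$. After letting $\Lambda\to\infty$ and using the eigenvalue equation, we obtain
\begin{equation}\label{comm}
\SP{\Pi_\sigma\Psi}{(\Ht_1-\lambda)u}=\SP{Y_\sigma\Psi}{u},\qquad u\in\dom(\Ht_1),\ 0<\sigma\le1.
\end{equation}
For a.e.\ $k$ with $|k|\le1$, Lemma~\ref{lempull} says that $u:=a(k)\Psi$ lies in $\dom(\Ht_1)$ and
\[
(\Ht_1-\lambda+|k|)u=-f(k)\rho(k)\Psi.
\]
We take the scalar product with $\Pi_{|k|}\Psi$ and use \eqref{comm} with $\sigma=|k|$:
\[
-f(k)\SP{\Pi_{|k|}\Psi}{\rho(k)\Psi}=\SP{(Y_{|k|}+|k|\Pi_{|k|})\Psi}{a(k)\Psi}.
\]
The first vector on the right has norm at most $C|k|$ and lies in the range of $\Pi'_{|k|}$. Therefore
\[
\frac{f(k)}{|k|}\,|\SP{\Pi_{|k|}\Psi}{\rho(k)\Psi}|\le C\|\Pi'_{|k|}a(k)\Psi\|.
\]
The right hand side is square-integrable by Lemma~\ref{lemcount}. As $k\to0$, we have $\Pi_{|k|}\to1$ and $\rho(k)\to Q$ strongly, so the scalar product on the left tends to $Q\ne0$. Hence $f/|k|$ is square-integrable near $0$. This is \eqref{IR}, a contradiction.
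\end{proof}

\section{One Particle in a Decaying Potential}\label{secone}

\noindent
Throughout this section the hypotheses of Theorem~\ref{thmone} are in force. A superscript $0$ refers to $V=0$. We put $A:=\Ht^0-E^0\ge0$ and denote its form by $\fa$. With $e_y(k):=e^{-ik\cdot y}$, the translations
\[
(T_y\Psi)(x):=\Gamma(e_y)\Psi(x-y)
\]
commute with $A$, $H^0_\Lambda$, and $G_{K,\Lambda}$. They are generated by the total momentum $P:=-i\nabla+\Id\Gamma(k)$. By translating compactly supported trial vectors we see that $\Sigma=E^0$.

We identify $\sF$ with the Gaussian space $L^2(\mathcal Q,\nu)$ on which the fields $\vp(h)$, $h\in\mathfrak r$, act by multiplication. Positivity and absolute values refer to this picture. Each $\Gamma(e_y)$ is induced by a measure preserving map. We use the following facts, valid for all Kato decomposable potentials $V'$.
\begin{enumerate}
\item[(a)] There is a Feynman--Kac formula
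\[
(e^{-t(A+V')}\Psi)(x)=\mathbb E\big[e^{-\int_0^tV'(Z_s^x)\Id s}M_t(x)\Psi(Z_t^x)\big],
\]
where $Z^x$ is a Brownian motion starting at $x$, and the random operators $M_t(x)$ on $\sF$ preserve positivity and do not depend on $V'$; see \cite{MM} and \cite[Thms.~2.12 and 2.13]{HM}. We extend these semigroups to all non-negative functions by monotone convergence.
\item[(b)] If $A+V'$ has a ground state, then it is unique and can be chosen strictly positive \cite[Thm.~2.15]{HM}.
\item[(c)] $\inf\sigma(A+V')\le\inf\sigma(-\frac12\Delta+V')$; see \cite[Thm.~3.1]{GLL} and \cite[Ex.~3.4]{HM}.
\end{enumerate}

\subsection{Ground States without Binding}

\begin{proof}[Proof of Theorem~\ref{thmone}{\rm(1)} and {\rm(2)}]
(1) We may assume that $E=\Sigma=E^0$. Then (c) and the decay of $V$ give $\inf\sigma(-\frac12\Delta+V)=0$. Let $u$ be a normalized ground state of this operator. Applying (c) to $V-sW$ we get $E(sW)\le E-s\SP{u}{Wu}$ for all $W\in\cC$. Thus condition (iv) of Theorem~\ref{thmcrit} holds.

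(2) The function $t\mapsto E(tW)$ is continuous and non-increasing, equals $E^0$ at $t=0$, and tends to $-\infty$. Let $t_c$ be the largest $t$ with $E(tW)=E^0$. Then binding holds exactly for $t>t_c$. Since $A\ge0$, the operator $\Ht-t_cW$ has $\gamma>1/2$, and Theorem~\ref{thmHardy} gives it a ground state. For $t<t_c$, a strictly positive ground state of $\Ht-tW$ would imply $E(t_cW)<E^0$.
\end{proof}

\subsection{A Hardy Inequality}

\noindent
The proof of part (3) needs two properties of $A$. The first expresses that the effective mass is finite. With an ultraviolet cutoff, a related result is the positivity of the diffusion constant proved by Betz and Spohn \cite{BetzSpohn}. We write $\jx:=(1+|x|^2)^{1/2}$.

\begin{lem}\label{lemHardy}
There is $C>0$ with $\|\jx^{-1}\Psi\|^2\le C\fa[\Psi]$ on the domain of $\fa$.
\end{lem}

\begin{proof}
Let $1\le\Lambda<\infty$ and $A_\Lambda:=H_\Lambda^0-\inf\sigma(H^0_\Lambda)$. By Proposition~\ref{propren}, $\Hf\le C_0(A_\Lambda+1)$ with $C_0$ independent of $\Lambda$. Let $\Psi$ be a normalized polynomial in finitely many fields $\vp(h_j)$, with compactly supported $h_j\in\mathfrak r$ and with coefficients in $C_0^\infty(\RR^3)$. Such vectors span a form core. On functions of these fields, $a(k)=\sum_jh_j(k)\partial_j$, where $\partial_j$ is the derivative with respect to $\vp(h_j)$. Put
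\[
X(k):=\sum_jh_j(k)\frac{\Re(\overline\Psi\partial_j\Psi)}{|\Psi|}=a(k)|\Psi|,\qquad
Y(k):=\sum_jh_j(k)\frac{\Im(\overline\Psi\partial_j\Psi)}{|\Psi|},
\]
with both set to $0$ where $\Psi=0$. Then $|a(k)\Psi|^2=|X|^2+|Y|^2-2\Im(\overline XY)$ almost everywhere. The first two terms are even in $k$ and the last is odd. Since $|k|\le\omega$, we obtain for $v\in\RR^3$
\[
\int(\omega-v\cdot k)|a(k)\Psi|^2\Id k\ge\int\omega\big(|X|^2+|Y|^2-2|v||X||Y|\big)\Id k\ge(1-v^2)\int\omega|X|^2\Id k.
\]
Moreover $\|(-i\nabla-v)\Psi\|\ge\|\nabla|\Psi|\|$, and the interaction in $H_\Lambda^0$ is a multiplication operator. If $C_0v^2\le1$, it follows that
\[
\SP{\Psi}{(A_\Lambda-v\cdot P)\Psi}\ge\|A_\Lambda^{1/2}|\Psi|\|^2-v^2\|\Hf^{1/2}|\Psi|\|^2-\tfrac12v^2\ge-(C_0+\tfrac12)v^2.
\]
As $A_\Lambda$ and $P$ commute, we may optimize over $v$ on their joint spectrum. This gives $A_\Lambda\ge c\min\{P^2,1\}$ with $c>0$ independent of $\Lambda$. The bound is preserved by $G_{K,\Lambda}$, and in the limit $A\ge c\min\{P^2,1\}$.

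The unitary map $\Psi(x)\mapsto\Gamma(e_x)^*\Psi(x)$ preserves $\|\Psi(x)\|$ and transforms $P$ into $-i\nabla$. The classical Hardy inequality thus gives
\[
\|\jx^{-1}\Psi\|\le2\|P1_{\{|P|\le1\}}\Psi\|+\|1_{\{|P|>1\}}\Psi\|\le C\fa[\Psi]^{1/2}.\qedhere
\]
\end{proof}

\subsection{An Invariant Function}

\noindent
For a bounded Lipschitz function $F$, formula \eqref{IMS} with $\theta=e^F$ and Gronwall's lemma give $\|e^Fe^{-tA}e^{-F}\|\le e^{t\|\nabla F\|_\infty^2/2}$. Optimizing over $F$ yields the Davies--Gaffney bound
\begin{equation}\label{DG}
\|1_Ue^{-tA}1_{U'}\|\le e^{-\operatorname{dist}(U,U')^2/(2t)}
\end{equation}
for measurable $U,U'\subset\RR^3$. The second property of $A$ that we need is the existence of a ground state at total momentum zero. A result of this kind is proved in \cite{FHV}. We derive the version used below from Proposition~\ref{propcpt}.

\begin{lem}\label{lemTheta}
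There is a non-zero $\phi\ge0$ in $\sF$ such that $\Theta(x):=\Gamma(e_x)\phi$ satisfies $e^{-tA}\Theta=\Theta$ for all $t>0$.
\end{lem}

\begin{proof}
The construction in Subsection~\ref{sseccrit}, with $V=W=0$, provides unit vectors $\Psi_n$ with $\fa[\Psi_n]\to0$ and $\|\cN^{1/2}\Psi_n\|^2\le C_1$. Define the unit vectors
\[
\phi_n:=\Big(\int|\Gamma(e_x)^*\Psi_n(x)|^2\Id x\Big)^{1/2}\in\sF,
\]
and put $\Theta_n(x):=\Gamma(e_x)\phi_n$. Then $\chi\Theta_n=(\int|\chi T_y\Psi_n|^2\Id y)^{1/2}$ for $0\le\chi\in C_0^\infty(\RR^3)$.

If $B\ge0$ generates a positivity preserving semigroup and $u=(\int|u_y|^2\Id y)^{1/2}$, then $\int\SP{u_y}{e^{-tB}u_y}\Id y\le\SP{u}{e^{-tB}u}$. Differentiation at $t=0$ gives $\|B^{1/2}u\|^2\le\int\|B^{1/2}u_y\|^2\Id y$. For $B=\cN$ we get $\|\cN^{1/2}\phi_n\|^2\le C_1$. For $B=A$ we get, by \eqref{IMS},
\[
\fa[\chi\Theta_n]\le\int\fa[\chi(\cdot+y)\Psi_n]\,\Id y=\|\chi\|^2\fa[\Psi_n]+\tfrac12\|\nabla\chi\|^2.
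\]
Gross' logarithmic Sobolev inequality \cite{Gross} states that $\int\phi_n^2\ln\phi_n\,\Id\nu\le\|\cN^{1/2}\phi_n\|^2$. Jensen's inequality for the measure $\phi_n^2\Id\nu$ then gives $\int\phi_n\Id\nu\ge e^{-C_1}$. Hence any weak limit point $\phi\ge0$ of $(\phi_n)$ is non-zero, and by lower semicontinuity $\fa[\chi\Theta]\le\frac12\|\nabla\chi\|^2$.

Take $0\le\chi\le1$ with $\chi=1$ on $B_2$, and put $\chi_L:=\chi(\cdot/L)$. For fixed $t$,
\[
\|(e^{-tA}-1)\chi_L\Theta\|^2\le t\,\fa[\chi_L\Theta]=O(L).
\]
Summing \eqref{DG} over shells of unit width shows that $\|1_{B_L}e^{-tA}(1-\chi_L)\Theta\|\to0$. So $\|1_{B_L}(e^{-tA}\Theta-\Theta)\|^2=O(L)$. But $e^{-tA}\Theta-\Theta$ is invariant under all $T_y$, so this quantity is a constant times $L^3$. The constant must be zero.
\end{proof}

\subsection{Necessity of the Binding Condition}

\begin{proof}[Proof of Theorem~\ref{thmone}{\rm(3)}]
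Sufficiency is part of Theorem~\ref{thmcrit}. Suppose that $E=\Sigma=E^0$ and that $\Phi$ is a strictly positive ground state, so that $(A+V)\Phi=0$. We may take $V_+=\max\{V,0\}$. Put
\[
\psi:=1_{B_1}\Phi,\qquad m:=\SP{\Theta}{\psi}>0,\qquad V_1:=V_++1_{B_1},\qquad J_t:=\int_0^te^{-sA}\Id s.
\]
Note that $V_1(x)=o(|x|^{-2})$ and $\SP{\Theta}{J_t\psi}=mt$.

\emph{Step 1.} Since $J_tAJ_t\le J_t$, Lemma~\ref{lemHardy} gives $\fa[J_tv]\le\SP{v}{J_tv}\le C\|\jx v\|\fa[J_tv]^{1/2}$. Thus, uniformly in $t$,
\begin{equation}\label{Jt}
\|\jx^{-1}J_tv\|+\fa[J_tv]^{1/2}\le C\|\jx v\|.
\end{equation}
Let $r\ge1$. For $|y|\le r$, translation invariance and positivity give $\SP{1_{B_r}\Theta}{J_t\psi}\le\SP{1_{B_{2r}}\Theta}{J_tT_y\psi}$. The average $\psi_r$ of $T_y\psi$ over $|y|\le r$ is supported in $B_{2r}$ and satisfies $\|\psi_r(x)\|\le Cr^{-3}$. By \eqref{Jt},
\begin{equation}\label{occ}
\SP{1_{B_r}\Theta}{J_t\psi}\le C\|\jx1_{B_{2r}}\Theta\|\,\|\jx\psi_r\|\le Cr^{5/2}r^{-1/2}=Cr^2.
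\end{equation}

\emph{Step 2.} We show that
\begin{equation}\label{olog}
\SP{V_1\Theta}{J_t\psi}=o(\ln t),\qquad t\to\infty.
\end{equation}
Given $\ve>0$, choose $r_0\ge1$ with $V_1\le\ve|x|^{-2}$ outside $B_{r_0}$. The function $V_11_{B_{r_0}}$ is integrable and form bounded with respect to $A$. By \eqref{IMS} and Lemma~\ref{lemHardy} we even have $V_11_{B_{r_0}}\le C_{r_0}A$. So \eqref{Jt} and the Cauchy--Schwarz inequality bound the contribution of $B_{r_0}$ to \eqref{olog} uniformly in $t$. By \eqref{occ}, each dyadic shell between $r_0$ and $\sqrt t$ contributes at most $C\ve$. The remaining region contributes at most $(\ve/t)\,mt$. This proves \eqref{olog}.

\emph{Step 3.} By (a) and Lemma~\ref{lemTheta}, the positive measure $\SP{\psi(x)}{M_t(x)\Theta(Z_t^x)}\,\Id x\,\Id\mathbb P$ has mass $m$. The integral of $\int_0^tV_1(Z_s^x)\Id s$ with respect to it equals
\[
\int_0^t\SP{e^{-sA}\psi}{V_1e^{-(t-s)A}\Theta}\,\Id s=\SP{V_1\Theta}{J_t\psi}.
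\]
To see this, truncate $V_1$ and $\Theta$, differentiate (a) with $V'=\lambda V_1$ at $\lambda=0$, and remove the truncations by monotone convergence. Jensen's inequality and \eqref{olog} now give
\begin{equation}\label{surv}
\SP{\Theta}{e^{-t(A+V_1)}\psi}\ge m\exp\big(-\SP{V_1\Theta}{J_\tau\psi}/m\big)\ge\tau^{-1/20},
\end{equation}
for $0\le t\le\tau$ and all large $\tau$.

\emph{Step 4.} Put $A':=A+V+1_{B_1}$, so that $A'\Phi=\psi$. Since $V+1_{B_1}\le V_1$, fact (a) implies
\[
\int_0^\tau e^{-t(A+V_1)}\psi\,\Id t\le\int_0^\tau e^{-tA'}\psi\,\Id t=\Phi-e^{-\tau A'}\Phi\le\Phi.
\]
Let $L:=\tau^{3/5}$. By $e^{-t(A+V_1)}\psi\le e^{-tA}\psi$ and \eqref{DG}, the region $|x|>L$ contributes $O(\tau^{-1})$ to the left hand side of \eqref{surv}, uniformly in $t\le\tau$. Hence
\[
\tau^{19/20}-C\le\SP{1_{B_L}\Theta}{\Phi}\le CL^{3/2}=C\tau^{9/10},
\]
which is false for large $\tau$.
\end{proof}

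\appendix

\section{Form Bounds for Several Particles}\label{app}

\begin{proof}[Proof of Proposition~\ref{propren}]
(1) Write $\beta=\beta_{K,\Lambda}$ and $G=G_{K,\Lambda}$. The functions $g_je^{-ik\cdot x_j}\beta$ lie in $\mathfrak r$, so $G$ is a product of $N$ commuting one-particle Gross transformations. By the standard rules for these \cite[Apps.~A and B]{HM}, $G$ and $G^*$ preserve $\sQ$, and
\begin{equation}\label{rules}
a(k)G^*=G^*(a(k)-\beta(k)\rho(k)),\qquad\nabla_jG^*=G^*(\nabla_j+i\vp(b_j)).
\end{equation}
Hence the form of $GH_\Lambda G^*$ is that of
\[
\tfrac12\sum_j(-i\nabla_j+\vp(b_j))^2+V+\Hf+\vp((f_\Lambda-\omega\beta)\rho_x)+\int(\omega\beta^2-2f\beta)|\rho_x|^2\Id k+E_\Lambda^\ren.
\]
We expand the squares, moving creation operators to the left and annihilation operators to the right. Besides $-\frac12\Delta$ and the second line of \eqref{form}, this produces $-\frac12\vp(k^2\beta\rho_x)+\frac12\sum_jg_j^2\|k\beta\|^2$. Since $(\omega+k^2/2)\beta=f_\Lambda-f_K$, the linear terms add up to $\vp(f_K\rho_x)$ and the scalar terms to $E_K^\ren+U_{K,\Lambda}$.

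(2) Put $\|\beta\|_*:=\|\max\{|k|^{1/2},|k|^{3/4}\}\beta\|$. We use Nelson's estimate in the form \cite[Lem.~C.2]{HM}: if $\beta,\beta'$ are real and become square-integrable after multiplication by $|k|^{1/2}+|k|$, then
\[
|\SP{\ad(k\beta)\psi}{a(k\beta')\psi}|\le6\|\beta\|_*\|\beta'\|_*\|(1+\Hf)^{1/2}\psi\|^2.
\]
Conjugation by $\Gamma(e^{-ik\cdot x_j})$ inserts the phases. Together with \eqref{basic}, this shows that the second line of \eqref{form} has norm at most $C(\|\beta\|_*+\|\beta\|_*^2)$ and is locally Lipschitz continuous in $\beta$ for $\|\cdot\|_*$. All $\beta_{K,\Lambda}$ are dominated by $|k|^{-1/2}(|k|+k^2/2)^{-1}$, which has finite $\|\cdot\|_*$-norm.

Next, $|\omega\beta^2-2f\beta|\le2|k|^{-1}(|k|+k^2/2)^{-1}$. This majorant is integrable on $\{|k|\le1\}$ and square-integrable on $\{|k|>1\}$. So $U_{K,\Lambda}$ is a sum of pair potentials that are uniformly bounded in $L^\infty(\RR^3)+L^2(\RR^3)$. For $w\in L^2(\RR^3)$, Sobolev's inequality gives
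\[
|\SP{\Psi}{w(x_i-x_j)\Psi}|\le C\|w\|_2\|\nabla\Psi\|^{3/2}\|\Psi\|^{1/2}.
\]
Finally, $|\SP{\Psi}{\vp(f_K\rho_x)\Psi}|\le2\bar g\|\omega^{-1/2}f_K\|\|\Hf^{1/2}\Psi\|\|\Psi\|$. The same estimates apply to differences. They give the upper bound in (3), and (2) follows by dominated convergence.

(3) Choose $L\ge1$, independently of $\eta$, so large that for $K=L$ the second line of \eqref{form} has norm at most $1/4$. The terms $V_-$, $U_{L,\Lambda}$, and $\vp(f_L\rho_x)$ are infinitesimally form bounded, uniformly in $\Lambda$ and $\eta$. Hence $\hf_{L,\Lambda}\ge\frac12\fq-C$ for $L\le\Lambda<\infty$.

For $0<K\le1$, part (1) gives $\hf_{K,\Lambda}[\Psi]=\hf_{L,\Lambda}[G_{K,L}^*\Psi]$. By \eqref{rules} and \eqref{basic}, $\fq[\Psi]\le C\fq[G_{K,L}^*\Psi]$ uniformly in $K$ and $\eta$, because $\omega^{1/2}\beta_{0,L}$ and $|k|\beta_{0,L}$ are bounded in $L^2$. This proves the lower bound for $L\le\Lambda<\infty$. It extends to $K=0$ and $\Lambda=\infty$ by (2), and to $\Lambda<L$ by absorbing the cutoff into $\eta$. Lastly, \eqref{rules} gives
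\[
\|\Hf^{1/2}G_{1,\Lambda}^*\Psi\|\le\|\Hf^{1/2}\Psi\|+\bar g\|\omega^{1/2}\beta_{1,\infty}\|\|\Psi\|,
\]
whence $\Hf\le C(H_\Lambda+C)$.
\end{proof}

\end{document}
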